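\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\alg}[1]{{\boldsymbol{#1}}}
\newcommand{\sbA}{\alg{A}}
\newcommand{\sbB}{\alg{B}}
\newcommand{\sbC}{\alg{C}}
\newcommand{\sbD}{\alg{D}}
\newcommand{\sbU}{\alg{U}}
\newcommand{\sbW}{\alg{W}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\KL}{\mathsf{K}_{\mathbf{L}}}
\newcommand{\VL}{\mathsf{V}_{\mathbf{L}}}
\newcommand{\Lg}{\mathbf{L}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\pre}{\preccurlyeq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\nleq}{\nleqslant}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\title[Interpolation in Extensions of Relevance Logic]{Craig Interpolation in Extensions of Relevance Logic}
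\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Craig interpolation, relevance logic, De Morgan monoid, superamalgamation, epimorphism, Beth definability.}
\subjclass[2020]{Primary: 03B47, 03C40. Secondary: 03G25, 06F05.}

\begin{document}

\begin{abstract}
An \emph{interpolant} for an implication $\alpha\to\beta$ is a formula, in the variables common to $\alpha$ and $\beta$, that is implied by $\alpha$ and implies $\beta$. Urquhart showed that some theorems of the relevance logic $\R$ have no interpolant. We prove that classical logic is the \emph{only} consistent extension of $\R$, in its original constant-free language, with the Craig interpolation property. No finiteness or semantic completeness assumption is made. In particular, the Boolean algebras form the only nontrivial variety of relevant algebras with the superamalgamation property. The proof starts from the behaviour of epimorphisms between De Morgan monoids. It also shows that every axiomatic extension of $\R$ with the finite Beth property violates the variable sharing principle.
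\end{abstract}

\maketitle

\section{Introduction}

When a logic is algebraized by a variety, Beth's definability property corresponds to the surjectivity of epimorphisms \cite{BH06}, and Craig's interpolation property to a strong form of amalgamation \cite{GM05,KO10}. Neither property is inherited by extensions, so one would like to know which extensions of a given logic possess them. The model for an answer is Maksimova's theorem that just seven consistent superintuitionistic logics have Craig interpolation \cite{Mak77}. The corresponding list for $\mathbf{S4}$ was completed only recently \cite{SV}.

For the relevance logic $\R$ of Anderson and Belnap \cite{AB75}, the classical results are negative. Meyer noticed that interpolation fails in its extension $\mathbf{RM}$ (see \cite{AB75}). Urquhart used non-Arguesian projective planes to refute it in $\R$, in $\mathbf{KR}$ and in many weaker systems \cite{Urq93}, and he later refuted the Beth property as well \cite{Urq99}. These counterexamples do not exclude the possibility that further axioms would supply the missing interpolants.

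Further axioms do help in the conservative expansion $\mathbf{R^t}$ of $\R$ by a truth constant, whose models are the De Morgan monoids. The logic $\mathbf{RM^t}$ and several of its extensions have Craig interpolation \cite{MM12}. Moraschini, Raftery and Wannenburg \cite{MRW3} showed that epimorphisms are surjective in every variety of De Morgan monoids whose finitely subdirectly irreducible members have finite depth and are generated by their negative cones, and they found $2^{\aleph_0}$ varieties with surjective epimorphisms. For $\R$ itself, there are recent positive results about interpolation for \emph{deducibility}, due to Fussner and Tedder \cite{FT} and to Fussner and Krawczyk \cite{FK}. Fussner asks how interpolation is related to variable sharing \cite[Open Question~29]{Fus}.

The main result of this paper (Theorem~\ref{main}) determines the extensions of $\R$ with Craig interpolation:
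\begin{quote}
\emph{Classical logic is the only consistent extension of\/ $\R$ with the Craig interpolation property.}
\end{quote}
In a language without constants, the property can be formulated in several ways. We adopt a formulation that is implied by all of the usual ones (Definition~\ref{cip}). A by-product (Theorem~\ref{beth}) is that no axiomatic extension of $\R$ with the finite Beth property has the variable sharing property.

Since the extension is arbitrary, the proof can use only subalgebras whose structure is forced by the laws of De Morgan monoids. It concentrates on idempotent elements, because in the absence of constants any idempotent above the neutral element can serve as a new neutral element. We call two idempotents a \emph{conflict} if each lies below its own negation, but neither lies below the negation of the other. Interpolation produces conflicts unless $c\wedge\neg c$ is least for every idempotent $c$ above the neutral element. Sections~\ref{outer}--\ref{descent} show that a conflict sets off an infinite descent, which builds arbitrarily tall `towers' inside the variety. Section~\ref{towers} shows that towers are incompatible with interpolation. Section~\ref{complemented} handles the remaining case by an elementary covering argument.

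Several ingredients have antecedents. The implicit definability of relative complements was exploited in \cite{Urq99}. The two configurations that arise in Lemma~\ref{outer lemma} are the crystal lattice and Belnap's eight-element matrix, whose role in variable sharing was identified by \'Swirydowicz \cite{Swi99}. The construction in Section~\ref{descent} is a special case of Slaney's skew reflection \cite{Sla93,MRW2}. The colouring argument in Section~\ref{towers} is modelled on the failure of interpolation in modal and tense logics of linear orders, due to Maksimova (see \cite{GM05}) and Wolter \cite{Wol97}.

\medskip

\noindent{\bf Notation.}
An algebra $\sbA$ has universe $A$. The least and greatest elements of a lattice, if they exist, are $\bot$ and $\top$; an element is \emph{nonzero} if it differs from $\bot$. We write $[a,b]$ for $\{x:a\leq x\leq b\}$. The abbreviation \emph{FSI} means `nontrivial and finitely subdirectly irreducible'.

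\section{De Morgan Monoids}

The facts recalled in this section can be found in \cite{AB75,MRW1}, or are verified below.

A \emph{De Morgan monoid} $\sbA=\langle A;\wedge,\vee,\cdot,\neg,e\rangle$ consists of a distributive lattice, a commutative monoid $\langle A;\cdot,e\rangle$ and a unary operation $\neg$, satisfying
\[
\neg\neg x=x,\qquad x\leq x^2,\qquad xy\leq z\iff x\cdot\neg z\leq\neg y.
\]
We define $f=\neg e$ and $x\to y=\neg(x\cdot\neg y)$. Then $\neg$ reverses the order, products distribute over joins, and
\[
xy\leq z\iff x\leq y\to z,\qquad x\leq\neg y\iff xy\leq f,\qquad e\leq x\vee\neg x.
\]
An element is \emph{negative} if it lies below $e$, and \emph{positive} if it lies above $e$. For negative $x,y$, we have $xy=x\wedge y$. The idempotents are the elements with $x^2\leq x$; they are closed under meets and products.

The congruences of $\sbA$ correspond to the filters $G$ of its lattice of negative elements: $x\leq y$ holds in the quotient iff $\eta x\leq y$ for some $\eta\in G$. When $G=[\eta,e]$, we write $\sbA/\eta$ for the quotient. A nontrivial $\sbA$ is FSI iff $e$ is join-irreducible. In that case,
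\begin{equation}\label{prime}
e\leq x \textup{ \ or \ } x\leq f,\quad\textup{for every $x\in A$.}
\end{equation}
As $f^2\leq f$ iff $f\leq e$, it follows that, in an FSI algebra,
\begin{equation}\label{fsquare}
e\leq f^2 \textup{ \ or \ } f\leq e.
\end{equation}

We abbreviate $x\to x$ as $|x|$. This is a positive idempotent, and every positive idempotent $c$ satisfies $c=|c|$. For such $c$, the set
\[
A_c=\{x\in A: cx=x\}
\]
is closed under $\wedge,\vee,\cdot$ and $\neg$. It is thus the universe of a De Morgan monoid $\sbA_c$ with neutral element $c$, which we call a \emph{localization} of $\sbA$. Note that $c\cdot\neg c=\neg c$. An element of $A_c$ is positive in $\sbA_c$ iff it is positive in $\sbA$. So, a localization of a bounded FSI algebra is FSI, with the same bounds.

We call $h$ \emph{outer} if it is a positive idempotent with $\neg h\leq h$. Then $\neg h$ is negative in $\sbA_h$, and hence idempotent.

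\begin{lemma}\label{basic}
Let\/ $\sbA$ be a De Morgan monoid.
\begin{enumerate}
\item If\/ $e\vee f\leq c$, then $c^2$ is outer and\/ $[\neg(c^2),c^2]$ is a subuniverse of\/ $\sbA$.
\item If\/ $\sbA$ is finitely generated, then it is bounded.
\item If\/ $\sbA$ is bounded and FSI, then $\top x=\top$ for all nonzero $x$. Hence, products of nonzero elements are nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u=\neg(c^2)=c\to\neg c$. Then $u\leq\neg c\leq e$, so $cu\leq cu^2\leq\neg c\cdot u\leq u$, i.e., $c^3\leq c^2$. Thus $c^2$ is outer. The interval contains $e$ and has idempotent end-points, so it is a subuniverse.

(ii) Apply (i) to the join of $e$, $f$, the generators and their negations.

(iii) If $\top x\leq f$, then $x\leq\neg\top=\bot$. Otherwise $e\leq\top x$, by \eqref{prime}, whence $\top\leq\top\top x=\top x$.
\end{proof}

Let $\tau=e\vee f^2=(e\vee f)^2$. The subalgebra on $[\neg\tau,\tau]$ is the \emph{core} of $\sbA$, and $\sbA$ is \emph{tight} if it equals its core. Tightness is an equational condition, and the bounds of a tight algebra belong to all of its subalgebras. The term
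\[
T(x)=|x|\vee(\neg|x|)^2
\]
computes the element $\tau$ of $\sbA_{|x|}$, so its values are outer.

\section{Interpolation}

Formulas of $\R$ are built from variables by $\wedge,\vee,\to,\neg$. We identify them with the $e$-free terms, as $xy=\neg(x\to\neg y)$. An \emph{extension} of $\R$ is a set $\Lg$ of formulas that contains the theorems of $\R$ and is closed under substitution, modus ponens and adjunction. (This covers the theorems of any strengthening of $\R$ by axioms or rules.) It is \emph{consistent} if it omits some formula.

\begin{definition}\label{cip}
$\Lg$ has the \emph{Craig interpolation property} (\emph{CIP}) if the following holds. Whenever $\alpha\to\beta\in\Lg$, where $\alpha$ and $\beta$ share a variable, $\neg\alpha\notin\Lg$ and $\beta\notin\Lg$, there is a formula $\gamma$ in the variables common to $\alpha$ and $\beta$ such that $\alpha\to\gamma\in\Lg$ and $\gamma\to\beta\in\Lg$.
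\end{definition}

Let $\KL$ be the variety of De Morgan monoids satisfying $e\leq\alpha$ for all $\alpha\in\Lg$. The Lindenbaum algebra of $\Lg$ on finitely many variables $p_1,\dots,p_n$ becomes a member of $\KL$ when we put $e=|p_1|\wedge\dots\wedge|p_n|$, and its positive elements are the classes of theorems (see \cite{FR90,MRW1}). Therefore,
\[
\alpha\to\beta\in\Lg\quad\textup{iff}\quad\KL\models\alpha\leq\beta.
\]
Because formulas do not involve $e$, the variety $\KL$ is closed under localizations. By Lemma~\ref{basic}(ii), it is generated by its bounded members.

The padding device in the next proof comes from Meyer's counterexample for $\mathbf{RM}$.

\begin{lemma}\label{bridge}
Let\/ $\Lg$ be a consistent extension of\/ $\R$ with the CIP, and suppose that\/ $\KL\models\alpha\leq\beta$, where the terms $\alpha,\beta$ have common variables $\vec{x}$.
\begin{enumerate}
\item There is a term $\gamma(\vec x,u,v)$ such that every bounded member of\/ $\KL$ satisfies $\alpha\leq\gamma(\vec x,\bot,\top)\leq\beta$.
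\item If $\alpha,\beta$ are $e$-free and share no variable, then all bounded members of\/ $\KL$ satisfy $\alpha=\bot$, or all of them satisfy $\beta=\top$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a nontrivial bounded De Morgan monoid, the $e$-free operations make $\{\bot,\top\}$ a Boolean algebra. In particular, $\Lg$ consists of tautologies.

Suppose first that $\alpha,\beta$ are $e$-free, and let $u,v$ be new variables. The implication
\[
((\alpha\vee u)\wedge v)\to((\beta\vee u)\wedge v)
\]
belongs to $\Lg$. Its antecedent is classically satisfiable and its consequent is not a tautology, so it has an interpolant $\gamma(\vec x,u,v)$. This gives (i), with $\gamma$ $e$-free. If $\vec x$ is empty, then $\gamma(\bot,\top)$ is computed by truth tables, which gives (ii).

For arbitrary $\alpha,\beta$, take a new variable $w$. Replace $e$ by $|w|$, and each variable $p$ by $|w|\cdot p$. The resulting $e$-free inequality is valid, because $\KL$ is closed under localizations. Apply the first case and substitute $e$ for $w$.
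\end{proof}

We shall work with the following form of superamalgamation. It will be needed for varieties that are not of the form $\KL$.

\begin{definition}\label{separating}
A variety $\K$ of De Morgan monoids is \emph{separating} if it is closed under localizations and has the following property.
\begin{itemize}
\item[(S)] Let $i\colon\sbA\to\sbB$ and $j\colon\sbA\to\sbC$ be embeddings between tight members of $\K$. Let $b\in B$ and $c\in C$, where no $a\in A$ satisfies both $b\leq i(a)$ and $j(a)\leq c$. Then there are $\sbD\in\K$ and homomorphisms $\varphi\colon\sbB\to\sbD$ and $\psi\colon\sbC\to\sbD$ with $\varphi\circ i=\psi\circ j$ and $\varphi(b)\nleq\psi(c)$.
\end{itemize}
\end{definition}

By passing to the core and then to a subdirectly irreducible quotient, we may always take $\sbD$ to be tight and FSI. The proof of the next lemma is standard (cf.\ \cite{KO10}).

\begin{lemma}\label{KL separating}
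If\/ $\Lg$ is consistent and has the CIP, then\/ $\KL$ is separating.
\end{lemma}

\begin{proof}
We may assume that $i,j$ are inclusions and $B\cap C=A$. Suppose the conclusion of (S) fails. Take the $\KL$-free algebra on variables $x_d$, $d\in B\cup C$, and factor out the relations that hold in $\sbB$ and those that hold in $\sbC$. In the quotient, $x_b\leq x_c$.

A relation $s=t$ is imposed by putting $(s\to t)\wedge(t\to s)\wedge e$ into the filter. So, $\KL\models\eta\,\eta'x_b\leq x_c$ for some terms $\eta$ and $\eta'$, in variables indexed by $B$ and by $C$ respectively, that take the value $e$ under the assignment $x_d\mapsto d$. Apply Lemma~\ref{bridge}(i) to $\eta x_b\leq\eta'\to x_c$. The interpolant evaluates to an element $a\in A$, with $b\leq a$ in $\sbB$ and $a\leq c$ in $\sbC$. So the hypothesis of (S) fails too.
\end{proof}

\begin{lemma}\label{complement}
Every separating variety\/ $\K$ has the following property.
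\begin{itemize}
\item[\textup{(C)}] If a subuniverse of a tight member of\/ $\K$ contains $a$, $a\wedge b$ and $a\vee b$, then it contains $b$.
\end{itemize}
\end{lemma}

\begin{proof}
Otherwise, (S) gives homomorphisms that agree on $a$, $a\wedge b$ and $a\vee b$, but not on $b$. This is impossible in a distributive lattice.
\end{proof}

\section{Outer Elements}\label{outer}

\begin{lemma}\label{outer lemma}
Let\/ $\K$ be a variety that is closed under localizations and has property\/ \textup{(C)}, and let\/ $\sbA\in\K$.
\begin{enumerate}
\item $\sbA$ has at most one positive idempotent $p$ with $p=\neg p$.
\item If $h,k\in A$ are outer, then $\neg h\leq k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $p,q$ be two such elements. After localizing, we may assume that $e=p\wedge q$. Then $f=p\vee q$ and $\tau=f^2=pq=pf$. So the chain $\neg\tau\leq e\leq p\leq f\leq\tau$ is a subuniverse of the core. By (C), it contains $q$. Thus $p$ and $q$ are comparable, and hence equal, as they are fixed by $\neg$.

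(ii) Let $x=\neg h$ and $y=\neg k$, and suppose $x\nleq k$, i.e., $xy\nleq f$. After localizing and taking a quotient, we may assume that $\sbA$ is FSI and $e=h\wedge k$, so $f=x\vee y$. Recall that $x=x^2=hx$ and $y=y^2=ky$.

Let $w=e\wedge y=h\wedge y$. In $\sbA/w$, we have $e\leq y$, so $k\leq ky=y$, i.e., $y=k=\neg y$. There, $x\vee e$ is also a positive idempotent fixed by $\neg$, because
\[
\neg(x\vee e)=h\wedge f=x\vee w=x\vee e.
\]
By (i), $x\vee e=y$ in $\sbA/w$, whence $f=y=e$ in $\sbA/w$. This means that $wf\leq e$ in $\sbA$, i.e., $w\leq\neg(f^2)$. With the symmetric statement, we obtain
\begin{equation}\label{small}
e\wedge x\leq\neg(f^2)\quad\textup{and}\quad e\wedge y\leq\neg(f^2).
\end{equation}

Now $f^2=x\vee y\vee xy\nleq f$. So $e\nleq\neg(f^2)$, and $e\leq f^2$ by \eqref{prime}. By \eqref{small}, neither $x$ nor $y$ is positive, so $e\leq xy$. Hence $h\leq hxy=xy$ and $k\leq xy$. Therefore $\tau=xy$, and we may pass to the core. There, $\top=xy$, and \eqref{small} gives $e\wedge f=\bot$, so $e\vee f=\top$. It follows that
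\[
h\wedge f=x,\qquad h=e\vee x,\qquad x\wedge y\leq w=\bot,\qquad xf=hf=f^2=\top.
\]
These equations and Lemma~\ref{basic}(iii) show that $\{\bot,e,x,h,f,\top\}$ is a subuniverse. It contains $x$, $x\wedge y$ and $x\vee y$, so it contains $y$, by (C). But $x\neq\bot$ and $x\wedge y=\bot$, so $y\in\{\bot,e\}$. This is a contradiction, as $y$ is nonzero and not positive.
\end{proof}

\begin{lemma}\label{top}
Let\/ $\sbA$ be a tight FSI member of a separating variety, and let $c\neq\top$ be a positive idempotent of\/ $\sbA$. Then $(\neg c)^2=\top$.
\end{lemma}

\begin{proof}
We first show that $\top$ is the only outer element. Suppose $h$ is outer and $\neg h\neq\bot$. By Lemma~\ref{basic}(iii), the nonzero negative elements form a filter, and nonzero elements remain nonzero in the corresponding quotient. So, we may assume that $\bot$ and $e$ are the only negative elements. Then $e\wedge f\in\{\bot,e\}$, while $f^2\in\{f,\top\}$ by \eqref{fsquare}. Hence $\{\bot,e,f,\top\}$ is a subuniverse.

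Homomorphisms preserve outer elements. So (S) and Lemma~\ref{outer lemma}(ii) yield an element $a$ of this subuniverse with $\neg h\leq a\leq h$. Either $a\leq e$ or $f\leq a$, and in both cases $f\leq h$. Thus $\top=e\vee f^2\leq h$, a contradiction.

It follows that $c\vee(\neg c)^2=T(c)=\top$, and that $\neg c\nleq c$. Applying \eqref{fsquare} in $\sbA_c$, we get $c\leq(\neg c)^2$, whence $(\neg c)^2=\top$.
\end{proof}

\section{Conflicts}

\begin{definition}
An idempotent $x$ is \emph{low} if $x\leq f$, or equivalently, if $x\leq\neg x$. A \emph{conflict} is a pair $x,y$ of low idempotents with $xy\nleq f$. In a tight FSI algebra, a conflict $x,y$ is \emph{soft} if $\eta xy\leq f$ for some nonzero idempotent $\eta$.
\end{definition}

If $x,y$ is a conflict, then $x\vee\neg\tau$ and $y\vee\neg\tau$ form a conflict in the core. So, a variety with a conflict has one in a tight FSI member. The aim of this section is to find a soft one. We need subalgebras that can be recognized without knowing much about the ambient algebra.

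Let $\sbA$ be a tight FSI member of a separating variety, and $d$ a nonzero low idempotent of $\sbA$. Define
\[
N=\{z\in A:\bot\neq z=dz\leq d\},
\]
and write $t\pre u$ if $zt\leq u$ for some $z\in N$. The set $N$ contains $d$ and consists of idempotents. If $z,z'\in N$, then $zz'\in N$ and $zz'\leq z\wedge z'$. Consequently, $\pre$ is transitive, it is compatible with $\wedge,\vee$ and $\cdot$, and it is reversed by $\neg$. Also, $t'\leq t\pre u\leq u'$ implies $t'\pre u'$. Finally,
\begin{equation}\label{absorb}
\textup{if $\bot\neq t\pre d$ and $v\pre u$, then $v\pre tu$.}
\end{equation}
Indeed, if $zt\leq d$ and $z'v\leq u$, with $z,z'\in N$, then $zt\in N$ and $(zt)z'v\leq tz'v\leq tu$.

For a low idempotent $y\geq d$, define
\begin{align*}
I&=\{t:t\pre d\}, & M&=\{t:y\pre t\pre y\},\\
I'&=\{t:\neg d\pre t\}, & M'&=\{t:\neg y\pre t\pre\neg y\}.
\end{align*}

\begin{lemma}\label{sigma}
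The set\/ $\Sigma(d,y)=I\cup M\cup M'\cup I'$ is a subuniverse of\/ $\sbA$. It contains $y$ and all lower bounds of $d$, and each of its members $t\notin I$ satisfies $d\pre t$.
\end{lemma}

\begin{proof}
We have $e,d\in I$, and $I$ is a down-set. Since $dy\leq y$ and $d\leq y\leq\neg y\leq\neg d$, we have $y\in M$ and $d\pre y\pre\neg y\pre\neg d$. This proves the second sentence.

Negation interchanges $I$ with $I'$, and $M$ with $M'$. The join of two elements belongs to the later of their classes in the list $I,M,M',I'$. It remains to consider products.

Clearly $II\subseteq I$, and $\bot t=\bot\in I$. Multiplication by a nonzero element of $I$ preserves each of $M,M',I'$, by \eqref{absorb} and because $dy\leq y$ and $d\cdot\neg y\leq\neg y$. The relations
\[
y^2=y,\qquad \neg y\pre y\cdot\neg y\leq\neg y,\qquad\neg d\pre y\cdot\neg d
\]
give $MM\subseteq M$, $MM'\subseteq M'$ and $MI'\subseteq I'$.

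Lastly, $y\cdot|y|=y\leq f$, so $y\leq\neg|y|$, and $|y|\neq\top$. As $y\leq|y|$, Lemma~\ref{top} gives $(\neg y)^2=\top$. So, if $t,u\in M'\cup I'$, then $\top\pre tu$, whence $tu\in I'$.
\end{proof}

\begin{lemma}\label{soft}
If a separating variety\/ $\K$ has a conflict, then some tight FSI member of\/ $\K$ has a soft conflict.
\end{lemma}

\begin{proof}
Suppose not, and let $x,y$ be a conflict in a tight FSI algebra $\sbA\in\K$. Consider $\Sigma=\Sigma(x,x)=I\cup I'$. If $zy\leq x$ with $z\in N$, then $zxy\leq x\leq f$, making the conflict soft. So $y\notin I$. It follows that no $t\in\Sigma$ satisfies $y\leq t\leq\neg y$, since $t$ or $\neg t$ belongs to $I$.

By (S), there are homomorphisms $\varphi,\psi$ from $\sbA$ to a tight FSI algebra $\sbD\in\K$ that agree on $\Sigma$, such that
\[
y_1=\varphi(y)\quad\textup{and}\quad y_2=\psi(y)
\]
form a conflict. Let $x_0=\varphi(x)=\psi(x)$. Then $x_0y_1\nleq f$. For otherwise, $\varphi$ would send the idempotent $\eta=e\wedge\neg(xy)$ to $e$. Then $\eta$ would be nonzero, with $\eta xy\leq f$.

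Since $x\wedge\neg y\in I$, we have $\neg x\vee y\in\Sigma$. So $\neg x_0\vee y_1=\neg x_0\vee y_2$. By distributivity, the low idempotent $d=y_1\wedge y_2$ satisfies
\[
\neg x_0\vee d=\neg x_0\vee y_1=\neg x_0\vee y_2.
\]
In particular, $d\nleq\neg x_0$, so $x_0,d$ is a conflict and $d\neq\bot$. Moreover,
\[
y_i=d\vee s_i,\quad\textup{where }s_i=y_i\wedge\neg x_0\quad(i=1,2).
\]

From now on, $N$ and $\pre$ refer to $d$ and $\sbD$. The subuniverse $\Sigma(d,y_i)$ contains $d$, $d\wedge s_i$ and $d\vee s_i$, so it contains $s_i$, by (C). If $d\pre s_i$, then $z=zd\leq\neg x_0$ for some $z\in N$. In that case, $zx_0d\leq f$, and the conflict $x_0,d$ is soft. Therefore $s_i\pre d$, by Lemma~\ref{sigma}, whence $y_i\pre d$. But then $y_1y_2\pre d\leq f$, so the conflict $y_1,y_2$ is soft, a contradiction.
\end{proof}

\section{Reflections and Descent}\label{descent}

Given a De Morgan monoid $\sbB$, let $\sbB^\sharp$ have universe $(B\times\{0,1\})\cup\{\bot,\top\}$. It carries the product order, with $\bot,\top$ adjoined as new bounds. Its neutral element is $\langle e,0\rangle$. Multiplication is commutative, and
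\begin{gather*}
\langle b,0\rangle\langle c,i\rangle=\langle bc,i\rangle,\qquad\langle b,1\rangle\langle c,1\rangle=\top,\qquad\neg\langle b,i\rangle=\langle\neg b,1-i\rangle,\\
\bot t=\bot,\qquad\top t=\top\ \ (t\neq\bot),\qquad\neg\bot=\top,\qquad\neg\top=\bot.
\end{gather*}
This multiplication is associative and square-increasing, and $t\leq\neg u$ iff $tu\leq\langle f,1\rangle$. So, $\sbB^\sharp$ is a tight De Morgan monoid.

\begin{lemma}\label{recognition}
Let\/ $\sbD$ be a nontrivial bounded De Morgan monoid. Let $Z\in D$ be a positive idempotent and $\zeta=Z\wedge\neg Z$, and suppose that
\[
\zeta\leq e,\qquad\zeta\cdot\neg Z=\neg Z,\qquad(\neg Z)^2=\top.
\]
Then $[\zeta,Z]$, with the operations $\wedge,\vee,\cdot,e$ of\/ $\sbD$ and the negation ${\sim}t=Z\wedge\neg t$, is a De Morgan monoid\/ $\sbB$, and\/ $\sbB^\sharp$ embeds into\/ $\sbD$.
\end{lemma}

\begin{proof}
The interval contains $e$ and has idempotent end-points. For $t,u\in[\zeta,Z]$, we have ${\sim}{\sim}t=Z\wedge(\neg Z\vee t)=t$, and $t\leq{\sim}u$ iff $tu\leq f$ iff $tu\leq{\sim}e$. So $\sbB$ is a De Morgan monoid.

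Send $\langle t,0\rangle$ to $t$, and $\langle t,1\rangle$ to $t\vee\neg Z$, and fix $\bot,\top$. This map preserves joins. It preserves negation, as ${\sim}t\vee\neg Z=\neg\zeta\wedge\neg t=\neg t$. It preserves products, as $t\cdot\neg Z=\neg Z$ for all $t\in[\zeta,Z]$, and $(\neg Z)^2=\top$. It sends no negative element other than $\langle e,0\rangle$ to $e$, so it is injective.
\end{proof}

For a variety $\K$ of De Morgan monoids, define
\[
\K^\flat=\{\sbB:\sbB^\sharp\in\K\}.
\]

\begin{lemma}\label{flat}
If\/ $\K$ is separating and\/ $\K^\flat$ is not empty, then\/ $\K^\flat$ is a separating variety.
\end{lemma}

\begin{proof}
The construction $\sbB\mapsto\sbB^\sharp$ preserves embeddings and surjective homomorphisms. Also, $(\prod_I\sbB_i)^\sharp$ embeds into $\prod_I\sbB_i^\sharp$ when $I\neq\emptyset$, and $(\sbB_c)^\sharp$ is the localization of $\sbB^\sharp$ at $\langle c,0\rangle$. So $\K^\flat$ is a variety, closed under localizations.

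Let $\sbA,\sbB,\sbC\in\K^\flat$ and $b,c$ be as in (S), with $i,j$ inclusions. No element of $\sbA^\sharp$ lies between $\langle b,0\rangle$ and $\langle c,0\rangle$. So there are homomorphisms $\varphi,\psi$ from $\sbB^\sharp,\sbC^\sharp$ to a tight $\sbD\in\K$ that agree on $\sbA^\sharp$, with $\varphi\langle b,0\rangle\nleq\psi\langle c,0\rangle$.

The algebras $\sbA,\sbB,\sbC$ share the greatest element $\tau$. The element $\langle\tau,0\rangle$ of $\sbA^\sharp$ satisfies the equational hypotheses of Lemma~\ref{recognition}, and hence so does its image $Z\in D$. Thus, the algebra on $[Z\wedge\neg Z,Z]$ belongs to $\K^\flat$. The maps $t\mapsto\varphi\langle t,0\rangle$ and $t\mapsto\psi\langle t,0\rangle$ are homomorphisms from $\sbB$ and $\sbC$ into this algebra, and they witness (S).
\end{proof}

\begin{lemma}\label{descend}
If a separating variety\/ $\K$ has a conflict, then so has\/ $\K^\flat$.
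\end{lemma}

\begin{proof}
By Lemma~\ref{soft}, some tight FSI algebra $\sbA\in\K$ has a conflict $x,y$ and a nonzero idempotent $\eta$ such that $z=\eta xy\leq f$. Then $z$ is a nonzero idempotent, with $zx=zy=z$. Let $Z=|z|$ and $\zeta=Z\wedge\neg Z$.

We have $x,y,z\leq Z$. Also, $z\leq\neg Z$, because $zZ=z\leq f$. So $z\leq\zeta$ and $Z\neq\top$. By Lemma~\ref{top}, $(\neg Z)^2=\top$. If $\zeta t\leq Z$, then $zt=z^2t\leq z\zeta t\leq zZ=z$, so $t\leq Z$. Hence $\zeta\to Z\leq Z$, i.e., $\neg Z\leq\zeta\cdot\neg Z$. The reverse inequality holds because $\zeta\leq Z$.

As $\zeta$ is negative in $\sbA_Z$, we have $\zeta t=\zeta$ for all $t\in[\zeta,Z]$. So $c=e\vee\zeta$ is a positive idempotent, and $[\zeta,Z]\subseteq A_c$. Lemma~\ref{recognition}, applied in $\sbA_c$, shows that $[\zeta,Z]$ is the universe of a member of $\K^\flat$ with neutral element $c$. An element of this interval lies below ${\sim}c$ iff it lies below the element $f$ of $\sbA$. Therefore, $x\vee\zeta$ and $y\vee\zeta$ form a conflict there.
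\end{proof}

Let $\sbW_0$ be a trivial algebra, and $\sbW_{n+1}=\sbW_n^\sharp$. Lemmas~\ref{flat} and~\ref{descend} can be applied repeatedly, so each of $\K^\flat,\K^{\flat\flat},\dots$ is a variety, and contains $\sbW_0$. This proves:

\begin{corollary}\label{all towers}
A separating variety with a conflict contains every\/ $\sbW_n$.
\end{corollary}

\section{Towers}\label{towers}

Writing $\langle w,i\rangle$ as $iw$, we identify the elements of $\sbW_n$ with words. A word is either \emph{full}, i.e., a string of $n$ bits, or \emph{terminated}, i.e., a string of fewer than $n$ bits followed by $\bot$ or $\top$. Thus $e=0^n$. The operations are computed from left to right, as follows.
\begin{itemize}
\item Negation interchanges $0$ with $1$, and $\bot$ with $\top$.
\item A join is formed bitwise until one of the words terminates. It then terminates with $\top$ if $\top$ occurs at that position, and otherwise it follows the other word.
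\item A product is the bitwise join, up to the first position (if any) at which one word terminates or both have a $1$. There it terminates, with $\bot$ if either word has $\bot$ at that position, and otherwise with $\top$.
\end{itemize}

We treat a second family at the same time. Let $\sbU_n$ be the Boolean algebra of all subsets of $\{1,\dots,n+1\}$, with $e=\{n+1\}$, with complementation as $\neg$, and with the union-preserving multiplication such that
\[
\{i\}\{j\}=\{\min(i,j)\}\ \ (i\neq j),\qquad\{i\}\{i\}=\{i,\dots,n+1\}.
\]
For non-empty $X,Y$, therefore,
\begin{equation}\label{U product}
XY=\{i\in X:i\leq\max Y\}\cup\{i\in Y:i\leq\max X\}\cup\{i:i\geq\min(X\cap Y)\},
\end{equation}
where the last set is empty if $X\cap Y=\emptyset$. For $n\geq1$, we have $f^2=\top$ in both $\sbW_n$ and $\sbU_n$.

For $0\leq j<n$, let $Z_j$ be the word $0^j\top$ of $\sbW_n$, or the element $\{j+1,\dots,n+1\}$ of $\sbU_n$. These form a descending chain of positive idempotents. If $j<k<n$, then $Z_j\wedge\neg Z_k$ is $0^j1^{k-j}\bot$ or $\{j+1,\dots,k\}$, respectively, and
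\begin{equation}\label{layer}
(Z_j\wedge\neg Z_k)^2=Z_j.
\end{equation}
In $\sbW_n$, moreover, each $Z=Z_j$ satisfies
\begin{equation}\label{rigid}
Z\wedge\neg Z\leq e\quad\textup{and}\quad Z=|Z\wedge\neg Z|,
\end{equation}
because $Z_j\wedge\neg Z_j=0^j\bot$.

\begin{lemma}\label{comparable}
In an FSI De Morgan monoid, any two elements satisfying\/ \eqref{rigid} are comparable.
\end{lemma}

\begin{proof}
Let $Z,Z'$ be such elements, with $\zeta=Z\wedge\neg Z$ and $\zeta'=Z'\wedge\neg Z'$. We apply \eqref{prime} to $\zeta Z'$. If $e\leq\zeta Z'$, then $\zeta'\leq\zeta Z'\zeta'=\zeta\zeta'\leq\zeta$. If $\zeta Z'\leq f$, then $\zeta\leq e\wedge\neg Z'\leq\zeta'$. By symmetry, we may assume that $\zeta\leq\zeta'$. Then $\zeta Z'=\zeta\zeta'Z'=\zeta\zeta'=\zeta$, so $Z'\leq|\zeta|=Z$.
\end{proof}

\begin{lemma}\label{no towers}
Let\/ $\K$ be a separating variety.
\begin{enumerate}
\item $\K$ omits some\/ $\sbW_n$.
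\item If the positive idempotents of each FSI member of\/ $\K$ form a chain, then\/ $\K$ omits some\/ $\sbU_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose not. Then $\K$ contains the tight algebra $\sbB=\prod_{r\geq1}\sbA_r$, where $\sbA_r$ is $\sbW_{8r}$ in case (i), and $\sbU_{8r}$ in case (ii). Colour the positions $1,2,3,\dots$ periodically, with the colours $1,0,2,0,1,0,2,0,\dots$\,.

A word of $\sbW_n$ is \emph{$m$-regular} if it terminates at a position $\leq m$, or if it is full and its bit at a position $j>m$ depends only on the colour of $j$. A set $X\in U_n$ is \emph{$m$-regular} if, for $m<j\leq n-m$, the truth of `$j\in X$' depends only on the colour of $j$.

Negations and joins of $m$-regular elements are $m$-regular, and their products are $(m+4)$-regular. For words, this is because two full $m$-regular words with a common $1$ have one at a position $\leq m+4$. For sets, it follows from \eqref{U product}: a non-empty $m$-regular set cannot have its minimum in $(m+4,n-m]$, or its maximum in $(m,n-m-4]$. Therefore,
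\[
\Sigma=\{t\in B:\textup{for some $m$, all coordinates of $t$ are $m$-regular}\}
\]
is a subuniverse of $\sbB$. For each colour $i$, let $x_i\in\Sigma$ have as its $r$-th coordinate the full word, or the subset of $\{1,\dots,8r\}$, that marks exactly the positions of colour $i$. Then
\begin{equation}\label{colours}
x_1\wedge(x_0\vee x_2)\leq e\quad\textup{and}\quad x_2\wedge(x_0\vee x_1)\leq e.
\end{equation}

Let $P,Q,R\in B$ have $r$-th coordinates $Z_{4r},Z_{4r+1},Z_{4r+2}$, and let $P',Q',R'$ have $r$-th coordinates $Z_{4r-2},Z_{4r-1},Z_{4r}$. By the colouring and \eqref{layer},
\begin{equation}\label{data}
\begin{aligned}
P\wedge\neg Q&\leq x_1, & P\wedge\neg R&\leq x_0\vee x_1, & (P\wedge\neg Q)^2&=P,\\
P'\wedge\neg Q'&\leq x_2, & P'\wedge\neg R'&\leq x_0\vee x_2, & (P'\wedge\neg Q')^2&=P'.
\end{aligned}
\end{equation}

Let $b=Q\wedge\neg R$ and $b'=Q'\wedge\neg R'$. We claim that no $t\in\Sigma$ satisfies $b\leq t\leq\neg b'$. Suppose that $t$ does, with $m$-regular coordinates, and choose $r$ with $4r>m+2$. In case (i), $t_r$ cannot terminate at a position $\leq m$, for then $t_r$ or $\neg t_r$ would end with $\bot$ too early to lie above $b_r$ or $b'_r$, respectively. In both cases, therefore, $t_r$ marks position $4r+2$, but not position $4r$. These positions have the same colour, contradicting regularity.

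By (S), there are homomorphisms $\varphi,\psi$ from $\sbB$ to an FSI algebra $\sbD\in\K$ that agree on $\Sigma$, with $\varphi(b)\nleq\neg\psi(b')$. We now use the symbols $P,Q,R,x_i$ for their images under $\varphi$, and $P',Q',R'$ for their images under $\psi$. Then \eqref{colours} and \eqref{data} hold in $\sbD$, and
\begin{equation}\label{meet}
Q\wedge\neg R\nleq\neg(Q'\wedge\neg R').
\end{equation}
The six positive idempotents form a chain, by Lemma~\ref{comparable} in case (i), and by assumption in case (ii). The situation is symmetric, so we may assume that $Q\leq Q'$.

By \eqref{meet}, $Q\nleq R'$. So $R'<Q$, and
\[
P\wedge P'\wedge\neg Q\,\leq\,(P\wedge\neg Q)\wedge(P'\wedge\neg R')\,\leq\,e.
\]
If $P\leq P'$, then $P\wedge\neg Q\leq e$, so $P\leq e$, by \eqref{data}. If $P'\leq P$, then $P'\wedge\neg Q'\leq P'\wedge\neg Q\leq e$, so $P'\leq e$. In either case $Q\leq e\leq R'$, a contradiction.
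\end{proof}

Corollary~\ref{all towers} and Lemma~\ref{no towers}(i) combine as follows.

\begin{theorem}\label{no conflicts}
No member of a separating variety has a conflict.
\end{theorem}

\section{Complemented Idempotents}\label{complemented}

Throughout this section, $\K$ is a separating variety of tight algebras in which every positive idempotent $c$ satisfies $c\wedge\neg c=\bot$. In any member of $\K$, the elements $t$ with $t\wedge\neg t=\bot$ form a Boolean sublattice, with complementation $\neg$.

Let $\sbA\in\K$ be FSI. As $e\wedge f=\bot$, it follows from \eqref{prime} that $\bot$ and $e$ are the only negative elements. So $\sbA$ is simple. Consequently, (S) with $b=\top$ and $c=\bot$ shows that FSI members of $\K$ can be amalgamated in an FSI member.

The localizations of $\sbA$ are simple too. So, if $c$ is a positive idempotent and $\bot\neq t\leq c$, then $ct=c$. Hence
\begin{equation}\label{act}
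tu=u\quad\textup{whenever $\bot\neq t\leq c$ and $u\in A_c$.}
\end{equation}
For positive idempotents $c<d$, we also have
\begin{equation}\label{square}
(d\wedge\neg c)^2=d.
\end{equation}
Indeed, $\ell=d\wedge\neg c$ is nonzero and $\ell\wedge\neg\ell=\bot$, so $\ell^2\nleq f$. Then $e\leq\ell^2\in A_c$, whence $d=c\vee\ell\leq\ell^2\leq d$.

It follows that a chain $\top=c_0>c_1>\dots>c_n=e$ of positive idempotents generates a copy of $\sbU_n$. Its atoms are the elements $c_{j-1}\wedge\neg c_j$ and $e$, and their products are given by \eqref{act} and \eqref{square}.

\begin{lemma}\label{rook}
If\/ $\sbU_3\in\K$, then the positive idempotents of each FSI member of\/ $\K$ form a chain.
\end{lemma}

\begin{proof}
Suppose $a,b$ are incomparable positive idempotents of an FSI algebra $\sbA\in\K$. After localizing, we may assume that $a\wedge b=e$. The chain $\top>a>e$ generates a copy of $\sbU_2$, which embeds into $\sbU_3$ with $a\mapsto Z_1$. By amalgamation, we may assume that $\sbA$ has a positive idempotent $p$ with $e<p<a$.

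Write $t^\circ$ for $t\wedge f$. By \eqref{square}, $(a^\circ)^2=a$ and $(b^\circ)^2=b$. Define
\[
m=ab,\qquad x=a^\circ\vee b^\circ,\qquad y=a^\circ b^\circ.
\]
Since $b^\circ\leq\neg a$, we have $y\leq a\cdot\neg a=\neg a$. Likewise, $y\leq\neg b$. So $e,x,y$ are nonzero and pairwise disjoint, with join $m$, and $y=m\wedge\neg a\wedge\neg b$. Furthermore,
\[
x^2=m=y^2,\qquad xy=ab^\circ\vee a^\circ b=x\vee y,\qquad x\cdot\neg m=\neg m=y\cdot\neg m,
\]
and $(\neg m)^2\in\{\bot,\top\}$. Thus, the joins of $e,x,y,\neg m$ form a subalgebra, which has an automorphism interchanging $x$ and $y$.

Amalgamate two copies of $\sbA$ along this automorphism. We obtain an FSI extension $\sbD\in\K$ of $\sbA$ with positive idempotents $c,d$ (the second copies of $a,b$) such that $c^\circ\vee d^\circ=y$. As $y\wedge a=\bot$, we have $p^\circ\leq\neg c\wedge\neg d$.

Let $w=(a\wedge\neg p)\,b^\circ$. Then $w$ is nonzero, $w\leq y\leq c\vee d$, and $pw=w$. Since $\neg c\cdot c=\neg c$,
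\[
p^\circ(w\wedge c)\,\leq\,w\wedge\neg c\,\leq\,w\wedge d.
\]
Symmetrically, $p^\circ(w\wedge d)\leq w\wedge c$. Therefore,
\[
p^\circ(w\wedge c)\,\leq\,p^\circ p^\circ(w\wedge c)\,\leq\,p^\circ(w\wedge d)\,\leq\,c.
\]
So $p^\circ(w\wedge c)\leq c\wedge\neg c=\bot$. As $p^\circ\neq\bot$, this forces $w\wedge c=\bot$. Likewise, $w\wedge d=\bot$. Thus $w=\bot$, a contradiction.
\end{proof}

\begin{corollary}\label{bounded chains}
There is a finite bound on the lengths of chains of positive idempotents in FSI members of\/ $\K$.
\end{corollary}

\begin{proof}
Otherwise $\K$ contains every $\sbU_n$, contrary to Lemmas~\ref{rook} and~\ref{no towers}(ii).
\end{proof}

\section{The Interpolation Property}

\begin{theorem}\label{main}
A consistent extension of\/ $\R$ has the Craig interpolation property iff it is classical propositional logic.
\end{theorem}

\begin{proof}
Classical logic has the CIP, by Craig's theorem. Conversely, let $\Lg$ be consistent, with the CIP. By Lemma~\ref{KL separating}, $\KL$ is separating. We apply Lemma~\ref{bridge}(ii) three times.

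By Lemma~\ref{outer lemma}(ii), $\KL\models\neg T(y)\leq T(z)$. So all bounded members of $\KL$ satisfy $T(y)=\top$. Taking $y=e$, we see that they are tight, and hence so are all members of $\KL$.

The values of the term $\delta(y)=|y|\wedge\neg|y|$ are low idempotents, as $\delta(y)$ is negative in the localization at $|y|$, and $\neg|y|\leq f$. By Theorem~\ref{no conflicts}, $\KL\models\delta(y)\leq\neg\delta(z)$. So $\KL\models\delta(y)=\bot$, and Section~\ref{complemented} applies to $\KL$.

By Corollary~\ref{bounded chains}, there is a greatest $n$ such that some FSI member of $\KL$ has a chain of $n+1$ positive idempotents. Suppose $n\geq1$. Define $e$-free terms $c_i=|y_i|\wedge\dots\wedge|y_n|$, for $i\leq n$, and
\[
\alpha=c_0\wedge\bigwedge_{i<n}\bigl(T(y_0)\cdot(c_{i+1}\wedge\neg c_i)\bigr).
\]
In an FSI member of $\KL$, the value of $\alpha$ is $c_0$ if $c_0<\dots<c_n$, and it is $\bot$ otherwise, by Lemma~\ref{basic}(iii). In the first case, $c_0=e$, by the maximality of $n$. Therefore, $\KL\models\alpha\leq|z|$, where $z$ is a new variable. But in an FSI member with a chain of $n+1$ positive idempotents, $\alpha$ takes the value $e\neq\bot$, and $|z|$ takes the value $e\neq\top$. This contradicts Lemma~\ref{bridge}(ii).

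So $n=0$, i.e., $\KL$ satisfies $e=\top$. Then products are meets and $f=\bot$, so $\KL$ consists of Boolean algebras. As $\KL$ is nontrivial, $\Lg$ is classical logic.
\end{proof}

\section{Further Applications}

\subsection{Superamalgamation}

The \emph{relevant algebras} are the $e$-free subreducts of De Morgan monoids. Their subvarieties $\VL$ algebraize the axiomatic extensions $\Lg$ of $\R$, and the finitely generated members of $\VL$ are reducts of members of $\KL$ \cite{FR90,MRW1}. If $\VL$ has the superamalgamation property, then an application of this property to free algebras gives the CIP for $\Lg$. So Theorem~\ref{main} yields:

\begin{corollary}
The Boolean algebras form the only nontrivial variety of relevant algebras with the superamalgamation property.
\end{corollary}

\subsection{Epimorphisms and variable sharing}

A subalgebra is \emph{epic} in a member of a variety if it determines all homomorphisms from that member into the variety. The finite Beth property for $\Lg$ amounts to the \emph{weak ES property} for $\VL$: no finitely generated member has an epic proper subalgebra (see \cite{BH06,MRW3}). A logic has the \emph{variable sharing property} if the two sides of each of its implicational theorems have a common variable.

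\begin{theorem}\label{beth}
If an axiomatic extension\/ $\Lg$ of\/ $\R$ has the finite Beth property, then it proves $p\to T(q)$. In particular, it lacks the variable sharing property.
\end{theorem}

\begin{proof}
By distributivity, the relevant algebra generated by $a$, $a\wedge b$ and $a\vee b$ is epic in the one generated by $a$ and $b$. So $\KL$ has property (C), and Lemma~\ref{outer lemma}(i) applies to it.

Suppose $\KL$ has a bounded FSI member that is not tight. By Lemma~\ref{basic}(iii), its core, together with $\bot$ and $\top$, forms a subalgebra. The quotient of this subalgebra by $\neg\tau$ is a three-element chain $\bot<e=f<\top$. Let $\alg{S}\in\VL$ be its $e$-free reduct.

Any two homomorphisms from $\alg{S}$ into a member of $\VL$ have images in a common finitely generated subalgebra. They send $e$ to solutions of $x=|x|=\neg x$, so they agree at $e$, by Lemma~\ref{outer lemma}(i). Thus $\{\bot,\top\}$ is epic in $\alg{S}$, a contradiction.

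So all members of $\KL$ are tight. This includes all of their localizations, whence $\KL\models T(q)=\top$.
\end{proof}

Theorem~\ref{beth} gives only a necessary condition; we have not classified the extensions of $\R$ with the Beth property.

\subsection{Hypotheses of the main theorem}

Theorem~\ref{main} does not extend to interpolation for deducibility, which holds in the logic of the crystal lattice \cite{FT}, and that logic has the variable sharing property. Together with Theorems~\ref{main} and~\ref{beth}, this gives an answer to Fussner's question for axiomatic extensions of $\R$. Variable sharing is compatible with deductive interpolation, but with neither the Craig nor the Beth property.

Nor does Theorem~\ref{main} extend to $\mathbf{R^t}$, in view of $\mathbf{RM^t}$. Part of the argument does survive, however. If an extension of $\mathbf{R^t}$ by constant-free axioms has Craig interpolation, then its variety is separating, by the proof of Lemma~\ref{KL separating}. By Theorem~\ref{no conflicts}, it then proves
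\[
(|p|\wedge\neg|p|)\to(|q|\vee\neg|q|),
\]
so it too lacks the variable sharing property.

\begin{thebibliography}{99}

\bibitem{AB75} A.R.\ Anderson, N.D.\ Belnap, Jr., \emph{Entailment: The Logic of Relevance and Necessity, Vol.~1}, Princeton University Press, 1975.

\bibitem{BH06} W.J.\ Blok, E.\ Hoogland, The Beth property in algebraic logic, Studia Logica 83 (2006), 49--90.

\bibitem{FR90} J.M.\ Font, G.\ Rodr\'{\i}guez, Note on algebraic models for relevance logic, Z.\ Math.\ Logik Grundlag.\ Math.\ 36 (1990), 535--540.

\bibitem{Fus} W.\ Fussner, Interpolation in non-classical logics, arXiv:2512.01600.

\bibitem{FK} W.\ Fussner, K.\ Krawczyk, Maehara interpolation in extensions of R-mingle, arXiv:2512.04762.

\bibitem{FT} W.\ Fussner, A.\ Tedder, Revisiting interpolation in relevant logics, arXiv:2511.22495.

\bibitem{GM05} D.M.\ Gabbay, L.\ Maksimova, \emph{Interpolation and Definability: Modal and Intuitionistic Logics}, Oxford University Press, 2005.

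\bibitem{KO10} H.\ Kihara, H.\ Ono, Interpolation properties, Beth definability properties and amalgamation properties for substructural logics, J.\ Logic Comput.\ 20 (2010), 823--875.

\bibitem{Mak77} L.L.\ Maksimova, Craig's theorem in superintuitionistic logics and amalgamable varieties of pseudo-Boolean algebras, Algebra and Logic 16 (1977), 427--455.

\bibitem{MM12} E.\ Marchioni, G.\ Metcalfe, Craig interpolation for semilinear substructural logics, Math.\ Logic Quart.\ 58 (2012), 468--481.

\bibitem{MRW1} T.\ Moraschini, J.G.\ Raftery, J.J.\ Wannenburg, Varieties of De Morgan monoids: minimality and irreducible algebras, J.\ Pure Appl.\ Algebra 223 (2019), 2780--2803.

\bibitem{MRW2} T.\ Moraschini, J.G.\ Raftery, J.J.\ Wannenburg, Varieties of De Morgan monoids: covers of atoms, Rev.\ Symb.\ Log.\ 13 (2020), 338--374.

\bibitem{MRW3} T.\ Moraschini, J.G.\ Raftery, J.J.\ Wannenburg, Epimorphisms in varieties of subidempotent residuated structures, Algebra Universalis 82 (2021), article 6.

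\bibitem{SV} S.\ Santschi, N.C.\ Vooijs, Interpolation above S4, arXiv:2604.22020.

\bibitem{Sla93} J.K.\ Slaney, Sentential constants in systems near R, Studia Logica 52 (1993), 443--455.

\bibitem{Swi99} K.\ \'Swirydowicz, There exist exactly two maximal strictly relevant extensions of the relevant logic R, J.\ Symbolic Logic 64 (1999), 1125--1154.

\bibitem{Urq93} A.\ Urquhart, Failure of interpolation in relevant logics, J.\ Philos.\ Logic 22 (1993), 449--479.

\bibitem{Urq99} A.\ Urquhart, Beth's definability theorem in relevant logics, in: E.\ Or{\l}owska (ed.), \emph{Logic at Work}, Physica-Verlag, 1999, 229--234.

\bibitem{Wol97} F.\ Wolter, A note on the interpolation property in tense logic, J.\ Philos.\ Logic 26 (1997), 545--551.

\end{thebibliography}

\end{document}
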